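\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Catp}{\mathrm{Cat}_\infty^{\mathrm{perf}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Fin}{\mathrm{N}(\mathrm{Fin}_*)}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}

\numberwithin{equation}{section}
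\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A short proof of the uniqueness of the trace]{A short proof of the uniqueness of the multiplicative cyclotomic trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D10, 19D55, 18N70}
\keywords{Algebraic $K$-theory, stable $\infty$-categories, $\infty$-operads, cyclotomic trace}

\begin{abstract}
Blumberg, Gepner, and Tabuada proved that algebraic $K$-theory is the
initial multiplicative additive invariant, and thereby characterized the
topological Dennis trace and the cyclotomic trace. We give a short
proof, for both connective and non-connective $K$-theory, starting from
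Waldhausen's definition. It does not assume the universal property of
$K$-theory, and it uses no noncommutative motives, no localization of a
functor category, and no tensor product of invariants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many computations in algebraic $K$-theory go through the trace maps
$K\to TC\to THH$ of \cite{BHM} and rely on the fact that these maps
respect products. Blumberg, Gepner, and Tabuada \cite{BGT14} showed that
this property determines them: viewed as a functor of stable
$\infty$-categories, $K$-theory has exactly one multiplicative map to
any multiplicative additive invariant.

Their proof builds symmetric monoidal structures on noncommutative
motives and on invariants, by localizing convolution products. The
corepresentability theorems of \cite{BGT13} then identify $K$-theory
with the tensor unit, which is the initial algebra.

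The theorem, however, concerns only maps \emph{out of} $K$-theory, and
these can be computed by hand. In this paper we carry out that
computation and show that it suffices.

\subsection*{Statement of results}

Write $\Catp$ for the $\infty$-category of small stable
$\infty$-categories that are idempotent-complete. We call a functor
$E\colon\Catp\to\Sp$ with $E(0)\simeq0$ \emph{additive} if it takes
split-exact sequences to cofiber sequences, and \emph{localizing} if it
does so for all exact sequences. We impose no condition on filtered
colimits, so $TC$ is allowed. These functors are the objects of
$\infty$-operads $\Add^\otimes$ and $\Loc^\otimes$, whose operations are
the natural pairings
\[
F_1(\cC_1)\wedge\dots\wedge F_r(\cC_r)\longrightarrow
E(\cC_1\otimes\dots\otimes\cC_r)
\]
and whose $E_\infty$ algebras are the lax symmetric monoidal invariants.

\begin{theorem}[see Theorem~\ref{thm:initial}]\label{thm:A}
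For $0\le n\le\infty$, the functor $K$ underlies the initial $E_n$
algebra in $\Add^\otimes$, and for $n\ge1$ its $E_n$ algebra structure
is unique. In particular, the space of lax symmetric monoidal
transformations from $K$ to any lax symmetric monoidal additive
invariant is contractible. The same holds for non-connective $K$-theory
$\bK$ and localizing invariants.
\end{theorem}

The theorem also holds with the conventions of \cite{BGT14}, where
invariants preserve filtered colimits; see Remark~\ref{rem:finitary}.

The proof has three steps. First, the functor $S_q$ in Waldhausen's
construction has a left adjoint, which every additive invariant $E$
splits into $q$ pieces. It follows that maps to $E$ cannot tell the
stages of the $K$-theory spectrum apart, and the Yoneda lemma at stage
zero gives $\Nat(K,E)\simeq E(\Sp^\omega)$. Second, the negative part of
$\bK$ has no nonzero map to a localizing invariant, because delooping
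pushes it to degree $-\infty$. Third, applying this computation one
variable at a time produces coCartesian morphisms in the
$\infty$-operad, and these assemble into the initial algebra.

\subsection*{Applications}

Taking $E$ to be a target of the trace gives the main applications of
\cite{BGT14}.

\begin{theorem}[see Theorem~\ref{thm:trace}]\label{thm:B}
The spaces of $E_\infty$ algebra maps from $K$ to $THH$, to each $TC^m$,
and to $TC$ are contractible. The resulting map is the topological
Dennis trace in the first case and the cyclotomic trace in the others.
The same holds for $\bK$.
\end{theorem}

The products on the targets are part of the data of this statement. We
prove contractibility for every choice of them, so their construction
plays no role. We neither use nor reprove the results of \cite{BGT14} on
tensor products of motives and of invariants, or on multiplicative
Morita theory.

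The statements above are not new; our contribution is the shorter route
to them. Barwick \cite{Barwick} proved a version of the connective case
for Waldhausen $\infty$-categories, using a monoidal localization and
Goodwillie calculus. Nikolaus \cite{Nikolaus} used $\infty$-operads to
free related initiality statements from presentability hypotheses.
Calm\`es et al.\ \cite[Corollary~4.1.20]{CIV} recently proved the
multiplicative universal properties of $K$ and $\bK$ with no condition
on filtered colimits, as part of a general theory of localizing
approximations and Day convolution. No such approximation functor is
needed here.

The individual steps also have precedents. The formula for $\Nat(K,E)$
is the universality theorem of \cite{BGT13}, of which Hebestreit,
Lachmann, and Steimle \cite{HLS} gave a proof without motives for the
$K$-theory space. Our use of the left adjoint of $S_q$ is modeled on the
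dual $Q$-construction of \cite{CII}. That localizing invariants are
determined by their connective covers is a theorem of Cisinski and Khan
\cite{CK}; we prove the case we need directly, with the delooping of
\cite{Schlichting} and \cite[\S9]{BGT13}. Lemma~\ref{lem:operad} is a
form of Lurie's construction of trivial algebras \cite[\S3.2.1]{HA}.

\subsection*{Notations}

We write $\Sp$ for the $\infty$-category of spectra, $\bS$ for the
sphere spectrum, and $\one=\Sp^\omega$ for the $\infty$-category of
finite spectra. Mapping spaces are denoted by $\Map$ and spectra of
natural transformations by $\Nat$. Functor categories are formed in a
universe in which $\Catp$ is small.

\section{Background on invariants and $\infty$-operads}

This section fixes the definitions and lists the facts about $K$-theory
that we take from the literature.

The $\infty$-category $\Catp$ is closed symmetric monoidal, with unit
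$\one$ and internal mapping objects $\Fun^{\ex}(\cA,\cB)$, and
$\Ind(\cA\otimes\cB)\simeq\Ind(\cA)\otimes\Ind(\cB)$
\cite[\S3.1]{BGT13}. A sequence $\cA\xrightarrow{f}\cB\xrightarrow{g}\cC$
is \emph{exact} if it is a cofiber sequence in $\Catp$ and $f$ is fully
faithful. It is \emph{split-exact} if in addition $f$ has a right
adjoint $f'$ and $g$ has a fully faithful right adjoint. In that case
$(f',g)$ induces an equivalence $E(\cB)\simeq E(\cA)\times E(\cC)$ for
every additive $E$. The next lemma is standard; compare
\cite[\S5]{BGT14}.

\begin{lemma}\label{lem:translate}
If $E$ is additive (resp.\ localizing), then so is $E(-\otimes\cD)$ for
every $\cD$ in $\Catp$.
\end{lemma}

\begin{proof}
The functor $-\otimes\cD$ preserves $0$ and cofiber sequences because it
is a left adjoint, and it preserves adjunctions because it acts on
natural transformations. For an exact functor $f$, the right adjoint of
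$\Ind(f)$ preserves colimits, and $f$ is fully faithful exactly when the
unit of this adjunction is invertible. This condition survives tensoring
with $\Ind(\cD)$. Hence $-\otimes\cD$ preserves exact and split-exact
sequences.
\end{proof}

Next we recall the definition of $K$-theory \cite[\S1.3]{Waldhausen},
\cite[\S7.1]{BGT13}. Waldhausen's simplicial object $S_\bullet\cC$ has
$S_q\cC\simeq\Fun(I_q,\cC)$, where $I_q=\{1<\dots<q\}$. The $q$
surjections $[q]\to[1]$ induce the degeneracies
\[
\sigma_i\colon\cC=S_1\cC\longrightarrow S_q\cC,\qquad
x\longmapsto(0\to\dots\to0\to x=\dots=x),
\]
where the first $x$ is in position $i$. Let $X_0(\cC)=\Map(\one,\cC)$ be
the space of objects of $\cC$, pointed by $0$, and let
$X_{k+1}(\cC)=|X_k(S_\bullet\cC)|$. As $S_0\cC=0$, the inclusion of the
$1$-skeleton is a map $\Sigma X_k\to X_{k+1}$. It is the realization of
a simplicial map given in degree $q$ by
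\begin{equation}\label{eq:skeleton}
(\sigma_1,\dots,\sigma_q)\colon\bigvee_{i=1}^qX_k\longrightarrow
X_k\circ S_q .
\end{equation}
With these structure maps,
\[
K=\colim_k\Sigma^{-k}\Sigma^\infty X_k .
\]
The group $\pi_0K(\one)$ is infinite cyclic, generated by the class $u$
of $\bS$. We use two classical theorems, which are already needed to
state Theorem~\ref{thm:A}:
\begin{itemize}
\item $K$ is additive \cite[\S1.4]{Waldhausen}, \cite[\S7]{BGT13};
\item $\bK$ is localizing, and its connective cover on $\Catp$ is $K$
\cite{Schlichting}, \cite[\S9]{BGT13}.
\end{itemize}
We also write $u$ for its image in $\pi_0\bK(\one)$.

Lastly, the functors $\Catp\to\Sp$ are the objects of the Day
convolution $\infty$-operad \cite{Glasman}, \cite[\S2.2.6]{HA}. Its
$\infty$-category of $E_\infty$ algebras is that of lax symmetric
monoidal functors, and its spaces of operations are
\begin{equation}\label{eq:mul}
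\Mul(F_1,\dots,F_r;E)\simeq
\Omega^\infty\Nat(F_1\boxtimes\dots\boxtimes F_r,\,E\circ\otimes^r),
\end{equation}
composed by substitution. Here $F_1\boxtimes\dots\boxtimes F_r$ and
$\otimes^r$ send $(\cC_1,\dots,\cC_r)$ to $\bigwedge_iF_i(\cC_i)$ and
$\bigotimes_i\cC_i$, respectively. In particular
$\Mul(\emptyset;E)\simeq\Omega^\infty E(\one)$. We define $\Add^\otimes$
and $\Loc^\otimes$ as the full suboperads on the additive and the
localizing functors. Any collection of objects spans a full suboperad,
so there is nothing to verify.

\section{Maps out of algebraic $K$-theory}

In this section we compute the natural transformations from $K$ and
$\bK$ to an arbitrary invariant.

\subsection*{The connective case}

\begin{lemma}\label{lem:S}
Let $F\colon\Catp\to\Sp$ be any functor and let $E$ be additive. For
each $q\ge0$, restriction along $\sigma_1,\dots,\sigma_q$ is an
equivalence
\[
\Nat(F\circ S_q,E)\longrightarrow\prod_{i=1}^q\Nat(F,E).
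\]
\end{lemma}

\begin{proof}
Let $\cA_q=\Fun(I_q^{\op},\one)$, the $\infty$-category of diagrams
$x_q\to\dots\to x_1$ of finite spectra. It is the thick subcategory of
$\Fun(I_q^{\op},\Sp)$ generated by the representable diagrams
$y_j=\Sigma^\infty_+\Map(-,j)$, and so it is the free
idempotent-complete stable $\infty$-category on $I_q$. Thus
$S_q\simeq\Fun^{\ex}(\cA_q,-)$ has the left adjoint $\cA_q\otimes-$.
The diagram $j\mapsto y_j(i)$ is zero for $j<i$ and constant at $\bS$
for $j\ge i$, so $\sigma_i$ is precomposition with the evaluation
functor $\ev_i\colon\cA_q\to\one$. By adjunction,
\[
\Nat(F\circ S_q,E)\simeq\Nat(F,E(\cA_q\otimes-)),
\]
and the map in the statement is obtained by applying $\Nat(F,-)$ to
\begin{equation}\label{eq:ev}
(\ev_1,\dots,\ev_q)\colon E(\cA_q\otimes-)\longrightarrow\prod_{i=1}^qE .
\end{equation}

For $q\ge1$ there is a split-exact sequence $\one\to\cA_q\to\cA_{q-1}$.
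The first functor is $x\mapsto(0\to\dots\to0\to x)$, with right adjoint
$\ev_1$. The second forgets $x_1$, and its right adjoint puts $x_1=0$.
Since $\cA_0=0$, Lemma~\ref{lem:translate} and induction on $q$ show
that \eqref{eq:ev} is an equivalence.
\end{proof}

\begin{proposition}\label{prop:conn}
For additive $E$, evaluation at $u$ is an equivalence
$\Nat(K,E)\to E(\one)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:S}, the functor $\Nat(\Sigma^\infty(-),E)$ inverts the
maps \eqref{eq:skeleton}. It takes colimits to limits, so it inverts
their realization $\Sigma X_k\to X_{k+1}$. Therefore
\[
\Nat(K,E)\simeq\lim_k\Nat(\Sigma^{-k}\Sigma^\infty X_k,E)
\simeq\Nat(\Sigma^\infty X_0,E).
\]
Now $\Sigma^\infty X_0$ is the cofiber of
$\Sigma^\infty_+\Map(0,-)\to\Sigma^\infty_+\Map(\one,-)$. By the Yoneda
lemma, evaluation at $\bS\in X_0(\one)$ identifies the last term with
$\fib(E(\one)\to E(0))\simeq E(\one)$.
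\end{proof}

\subsection*{The non-connective case}

\begin{proposition}\label{prop:nonconn}
For localizing $E$, restriction $\Nat(\bK,E)\to\Nat(K,E)$ is an
equivalence. Hence evaluation at $u$ is an equivalence
$\Nat(\bK,E)\to E(\one)$.
\end{proposition}

\begin{proof}
The cofiber of $K\to\bK$ is $N=\tau_{<0}\bK$. As shifts of $E$ are
localizing, it is enough to show that every map $\varphi\colon N\to E$
is null.

Let $\Gamma\cC$ be the $\infty$-category of $\omega_1$-compact objects
of $\Ind(\cC)$, and form the natural exact sequence
$\cC\to\Gamma\cC\to\Gamma\cC/\cC$. For a functor $F$ with
$F(0)\simeq0$, put
\[
(TF)(\cC)=\fib\bigl(F(\Gamma\cC)\to F(\Gamma\cC/\cC)\bigr).
\]
Then $TF(0)\simeq0$, and there is a map $F\to TF$, natural in $F$, which
is an equivalence if $F$ is localizing. Let $T^\infty F$ be the colimit
of $F\to TF\to T(TF)\to\cdots$. Thus $E\to T^\infty E$ is an
equivalence.

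Since $\Gamma\cC$ has countable sums, the Eilenberg swindle gives
$\bK(\Gamma\cC)\simeq0$, and so
$\bK(\Gamma\cC/\cC)\simeq\Sigma\bK(\cC)$. For every integer $d$ it
follows that
\[
T(\tau_{<d}\bK)\simeq\Sigma^{-1}\tau_{<d}\Sigma\bK\simeq\tau_{<d-1}\bK .
\]
Hence $T^kN$ has homotopy only in degrees below $-k$, and
$T^\infty N\simeq0$. By naturality, the composite of $\varphi$ with the
equivalence $E\to T^\infty E$ factors through $T^\infty N$. So $\varphi$
is null.
\end{proof}

\section{The multiplicative structure on algebraic $K$-theory}

We now turn these computations into the multiplicative statement.

\begin{definition}
A nullary operation $v\in\Mul(\emptyset;U)$ in an $\infty$-operad is
\emph{universal} if, for every object $E$ and any number of inputs,
substituting $v$ into all inputs is an equivalence
$\Mul(U,\dots,U;E)\to\Mul(\emptyset;E)$.
\end{definition}

\begin{proposition}\label{prop:universal}
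The operation $u\in\Mul(\emptyset;K)$ is universal in $\Add^\otimes$,
and $u\in\Mul(\emptyset;\bK)$ is universal in $\Loc^\otimes$.
\end{proposition}

\begin{proof}
Let $U$ be $K$ or $\bK$, and let $E$ be additive or localizing
accordingly. By Lemma~\ref{lem:translate} and
Propositions~\ref{prop:conn} and~\ref{prop:nonconn}, evaluation at $u$
is an equivalence $\Nat(U,E(-\otimes\cD))\to E(\cD)$, natural in $\cD$.
For $r\ge1$, separating the first variable from the others gives
\begin{align*}
\Nat(U^{\boxtimes r},E\circ\otimes^r)
&\simeq\Nat\Bigl(U^{\boxtimes(r-1)},\
(\cC_i)_{i\ge2}\mapsto
\Nat\bigl(U,E(-\otimes\cC_2\otimes\dots\otimes\cC_r)\bigr)\Bigr)\\
&\simeq\Nat(U^{\boxtimes(r-1)},E\circ\otimes^{r-1}).
\end{align*}
Under \eqref{eq:mul}, this equivalence substitutes $u$ into the first
input. The claim follows by induction on $r$.
\end{proof}

\begin{lemma}\label{lem:operad}
Let $p\colon\cO^\otimes\to\Fin$ be an $\infty$-operad with a universal
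operation $v\in\Mul(\emptyset;U)$, and let $0\le n\le\infty$. Then $U$
underlies an $E_n$ algebra with unit $v$. Any $E_n$ algebra whose unit
is universal is initial in $\Alg_{E_n}(\cO)$.
\end{lemma}

\begin{proof}
The fiber of $p$ over $\langle0\rangle$ is contractible; write
$\emptyset$ for an object of it. Let
$v_r\colon\emptyset\to(U,\dots,U)$ be the morphism over
$\langle0\rangle\to\langle r\rangle$ with all components $v$. On maps to
$(F_1,\dots,F_s)$ lying over a given
$\alpha\colon\langle r\rangle\to\langle s\rangle$, composition with
$v_r$ is
\[
\prod_{j=1}^s\Mul\bigl((U)_{i\in\alpha^{-1}(j)};F_j\bigr)
\longrightarrow\prod_{j=1}^s\Mul(\emptyset;F_j).
\]
This is an equivalence by hypothesis, which says that $v_r$ is
$p$-coCartesian \cite[2.4.4.3]{HTT}.

The object $\langle0\rangle$ is initial in $E_n^\otimes$. So a functor
$A\colon E_n^\otimes\to\cO^\otimes$ over $\Fin$ is a $p$-left Kan
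extension of its restriction to $\langle0\rangle$ exactly when it takes
each $\langle0\rangle\to\langle r\rangle$ to a $p$-coCartesian morphism
\cite[4.3.1.4]{HTT}. Relative left Kan extensions exist when they exist
pointwise, and they are then left adjoint to restriction
\cite[4.3.2.15, 4.3.2.17]{HTT}. Hence there is such an $A$, taking
$\langle0\rangle\to\langle r\rangle$ to $v_r$. Because the fiber over
$\langle0\rangle$ is contractible, any such Kan extension is initial
among all functors over $\Fin$.

If $f$ and $gf$ are $p$-coCartesian, then so is $g$
\cite[2.4.1.7]{HTT}. Thus $A$ takes every morphism to a $p$-coCartesian
one. In particular it preserves inert morphisms, so it is an algebra.
Conversely, an algebra with a universal unit $w$ takes
$\langle0\rangle\to\langle r\rangle$ to the $p$-coCartesian morphism
$w_r$. It is therefore a Kan extension as above, and hence initial.
\end{proof}

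\begin{theorem}\label{thm:initial}
Let $(U,\cO)$ be $(K,\Add)$ or $(\bK,\Loc)$, and let $0\le n\le\infty$.
\begin{enumerate}
\item The functor $U$ has an $E_\infty$ algebra structure with unit $u$.
For every $E_n$ algebra $E$ in $\cO^\otimes$, the space of $E_n$ algebra
maps $U\to E$ is contractible.
\item If $n\ge1$, the algebras with underlying functor equivalent to $U$
span a contractible full subcategory of $\Alg_{E_n}(\cO)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:universal} and
Lemma~\ref{lem:operad}. For (2), any $E_n$ algebra structure on $U$
makes the group $\pi_0U(\one)=\bZ u$ into a unital ring. The identity of
such a ring generates it additively, so the unit of the algebra is
$\pm u$. Both are universal, since they differ by the automorphism $-1$
of $U$. By Lemma~\ref{lem:operad} all of these algebras are initial, and
initial objects span a contractible subcategory.
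\end{proof}

Part (2) is the sense in which the multiplicative structure is unique in
\cite{BGT14}. It remains to compare the two settings.

\begin{remark}\label{rem:finitary}
In \cite{BGT14}, invariants preserve filtered colimits, and their
symmetric monoidal structure is defined by localizing Day convolution on
the $\kappa$-compact objects of $\Catp$. The $\infty$-operad underlying
such a localization is the full suboperad on the local objects
\cite[2.2.1.9]{HA}. Its operations are thus given by \eqref{eq:mul} with
all variables restricted to $\kappa$-compact objects. Now $\Catp$ is
compactly generated and $U$ preserves filtered colimits
\cite[\S\S4, 7, 9]{BGT13}, so $U^{\boxtimes r}$ is the left Kan
extension of its restriction to such objects. The spaces
$\Mul(U,\dots,U;E)$ are therefore the same in both settings. So $u$ is
universal there too, and Theorem~\ref{thm:initial} and its consequences
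hold there with the same proofs.
\end{remark}

\section{Uniqueness results}

In this section we identify the maps provided by
Theorem~\ref{thm:initial}. They can be recognized by their value on one
element.

\begin{corollary}\label{cor:recognize}
Let $E$ be a lax symmetric monoidal additive invariant with unit
$e\in\pi_0E(\one)$. A natural transformation $t\colon K\to E$ is
homotopic to the unique multiplicative one if and only if $t(u)=e$. The
same holds for $\bK$ if $E$ is localizing.
\end{corollary}

\begin{proof}
The multiplicative transformation preserves units. By
Propositions~\ref{prop:conn} and~\ref{prop:nonconn}, the image of $u$
determines the homotopy class of a transformation.
\end{proof}

Fix a prime, and let $E$ be one of $THH$, $TC^m$, or $TC=\lim_mTC^m$.
These functors are localizing \cite[Theorem~7.1]{BM},
\cite[\S10]{BGT13}. The identity of an object $x$ of $\cC$ is a
$0$-simplex of the cyclic nerve which is fixed by the circle and
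compatible with the restriction maps, so it defines a class
$[\id_x]\in\pi_0E(\cC)$. The topological Dennis trace and the cyclotomic
trace are defined by applying $x\mapsto\id_x$ to the iterated
$S_\bullet$ construction \cite[\S2]{DM}, \cite[\S10]{BGT13}. In
particular they send $[x]$ to $[\id_x]$. By
Proposition~\ref{prop:nonconn}, their non-connective versions are their
unique extensions to $\bK$.

The usual products on these targets have unit $[\id_\bS]$. For $THH$
they are given by the symmetric monoidal structure of the categorical
trace \cite[\S\S2, 4.5]{HSS}. For $TC^m$ and $TC$ they are the products
of \cite{HM}, which are carried over to $\Catp$ in \cite[\S6]{BGT14}.
The theorem below applies to these and to any others.

\begin{theorem}\label{thm:trace}
Let $E$ be $THH$, $TC^m$, or $TC$, with any lax symmetric monoidal
structure. The space of $E_\infty$ algebra maps $K\to E$, that is, of
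lax symmetric monoidal transformations, is contractible. If the unit of
$E$ is $[\id_\bS]$, as it is for the usual structure, then the unique
such map is the topological Dennis trace for $THH$ and the cyclotomic
trace for $TC^m$ and $TC$. The same holds for $\bK$.
\end{theorem}

\begin{proof}
The functor $E$ is localizing, hence also additive, so contractibility
follows from Theorem~\ref{thm:initial}. The trace sends $u=[\bS]$ to
$[\id_\bS]$, so Corollary~\ref{cor:recognize} identifies it with the
multiplicative map.
\end{proof}

In particular, the multiplicative lifts of the topological Dennis trace
along $TC\to THH$ form the fiber of a map between contractible spaces.
The cyclotomic trace is therefore the only such lift, up to a
contractible space of choices.

\end{document}
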